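\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{tm}{Theorem}
\newtheorem{lm}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{df}{Definition}
\newtheorem{rem}{Remark}
\newcommand{\ep}{\varepsilon}
\newcommand{\RR}{\mathbb R}
\newcommand{\LL}{\mathbb L}
\newcommand{\MM}{\mathbb M}
\newcommand{\BB}{\mathbb B}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Uc}{\mathcal U}
\newcommand{\ub}{\mathbf u}
\newcommand{\wb}{\mathbf w}
\newcommand{\nb}{\mathbf n}
\newcommand{\zb}{\mathbf z}
\newcommand{\Jb}{\mathbf J}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Rot}{Rot}
\DeclareMathOperator{\tr}{tr}
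\DeclareMathOperator{\sgn}{sgn}

\title{The range of validity of the micropolar Reynolds equation\\
past a ribbed surface with nonzero boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a micropolar lubricant in a film of thickness $\ep$ over riblets of period $\ep^\ell$ and amplitude $\ep^\delta$. On the riblets, the slip and the microrotation are coupled through two coefficients $\alpha,\beta$. Bonnivard, Pa\v zanin and Su\'arez-Grau derived the effective model for coupling numbers $N^2<1/2$, under a smallness condition on $\gamma=1/\alpha-N^2-N^2\beta$. We give a necessary and sufficient condition, over the whole physical range of parameters, for the problem to be well posed uniformly in $\ep$, and we justify the effective model whenever it holds. For a periodic film the condition is $\alpha>\alpha_*$, where $\alpha_*$ is determined by an explicit dispersion relation. For critical or smaller riblets, $\alpha_*=0$ exactly when $\beta\ge1$. For a film with a lateral wall one must in addition exclude waves guided by the wall. We do so in explicit ranges which allow every $N<1$ and arbitrarily large $|\gamma|$, and for all parameters when the riblets are super-critical. Finally, we exhibit physically admissible parameters for which the effective model fails.
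\end{abstract}

\section{Introduction}

In a very narrow gap, the additives of a lubricant are not small compared with the film, and their rotation affects the flow. Eringen's micropolar theory \cite{Er} describes this by adding a microrotation field to the velocity and the pressure. If the microrotation vanishes on the walls, the thin film limit is a Reynolds equation with a modified coefficient \cite{BL}.

A more realistic wall lets the particles rotate. Bessonov \cite{Be} took the microrotation on the wall to be proportional to the vorticity, with a retardation coefficient $\alpha$. Bayada, Benhaboucha and Chambat \cite{BBC} completed this law by a slip condition with a second coefficient $\beta$. For a flat wall, they justified the corresponding Reynolds equation when
\begin{equation}\label{old1}
\gamma^2<\frac{R_c(1-N^2)}{h^2},\qquad \gamma=\frac1\alpha-N^2-N^2\beta .
\end{equation}
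Here $N\in(0,1)$ is the coupling number, $R_c$ is the scaled angular viscosity and $h$ is the scaled thickness.

A slipping fluid is very sensitive to the texture of the wall. Riblets can suppress the slip across their direction \cite{BFN}, and in a thin Newtonian film there is a critical size of roughness which produces a finite friction \cite{CLS1,CLS2}. Bonnivard, Pa\v zanin and Su\'arez-Grau \cite{BPS} combined the two effects. In the critical case $\delta=\frac32\ell-\frac12$, their main result \cite[Theorem 2]{BPS} gives an effective micropolar system with two friction coefficients, provided that
\begin{equation}\label{old2}
N^2\le\frac12,\qquad \gamma^2<\frac{R_c(1-2N^2)}{h^2}.
\end{equation}
To our knowledge, \eqref{old1} and \eqref{old2} are the widest ranges in which these models have been justified. Both serve to make a nonsymmetric bilinear form coercive.

The purpose of this paper is to find which restrictions belong to the problem itself. Theorem \ref{T1} characterizes uniform well-posedness, without any use of coercivity. There are only two possible obstructions: waves in the infinite layer, which are absent exactly when $\alpha$ exceeds an explicit threshold $\alpha_*$, and waves guided by the lateral wall. Theorem \ref{T2} gives two explicit ranges free of both. The first contains \eqref{old1} and \eqref{old2} and grows without bound with the height of the riblets. The second puts no restriction on $\gamma$ and is new for a flat wall as well. Theorems \ref{T3} and \ref{T4} give the effective system and the Reynolds equation in the entire range of uniform well-posedness, in all three roughness regimes. They also provide local strong convergence, the lateral boundary condition for the pressure, and closed formulas for the coefficients. Theorem \ref{T5} shows that the result of \cite{BPS} does not extend to all physical parameters. One point is left open: we do not know whether guided waves actually occur for some $\alpha>\alpha_*$.

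Several ideas come from earlier work. The reduction of stability on an expanding domain to model problems on the whole space and on half-spaces is the principle behind Kozak's theorem and the method of limit operators \cite{Ko,Ma,RRS}. The use of compactness together with a Liouville property is in the spirit of \cite{AL}. The boundary layer test functions are adapted from \cite{CLS2,BPS}. The specific difficulty here is that the layer always carries Poiseuille flows, so that local arguments cannot suffice. These flows are controlled by a global argument on the flux.

Sections \ref{S2} and \ref{S3} contain the setting and the notation. The results are stated in Section \ref{S4} and proved in Section \ref{S5}. Section \ref{S6} discusses the squeeze-film bearing, and the computations on ordinary differential equations are gathered in the Appendix.

\section{Position of the problem}\label{S2}

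We write $x=(x',x_3)\in\RR^2\times\RR$. Let $\Psi\in W^{2,\infty}(\RR)$ be nonnegative and $1$-periodic, with $\int_0^1|\Psi'|^2=1$. Given $h,\lambda>0$ and $1<\ell<\delta$, the fluid occupies
\[
\Omega_\ep=\{x:\ x'\in\omega,\ -\lambda\ep^\delta\Psi(x_1/\ep^\ell)<x_3<\ep h\}.
\]
Its bottom, top and side are $\Gamma^0_\ep$, $\Gamma^1_\ep$, $\Gamma^\ell_\ep$, and $\nb_\ep$ is the outer normal. We speak of a \emph{bounded film} when $\omega\subset\RR^2$ is a bounded connected $C^1$ domain; this is the setting of \cite{BPS}. We speak of a \emph{periodic film} when $\omega=\RR^2/\mathbb Z^2$ and $\ep^{-\ell}\in\mathbb N$; then there is no side.

\subsection{The equations and boundary conditions}

With $(D\ub)_{ij}=\partial_ju_i$, the dimensionless problem of \cite{BPS} in a bounded film is
\begin{gather*}
-\Delta\ub_\ep+\nabla p_\ep=2N^2\nabla\times\wb_\ep,\qquad \dv\ub_\ep=0\qquad\text{in }\Omega_\ep,\\
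-\ep^2R_c\Delta\wb_\ep+4N^2\wb_\ep=2N^2\nabla\times\ub_\ep\qquad\text{in }\Omega_\ep,\\
\ub_\ep=\Jb_\ep,\quad \wb_\ep=0\quad\text{on }\Gamma^1_\ep\cup\Gamma^\ell_\ep,\qquad
\ub_\ep\cdot\nb_\ep=\wb_\ep\cdot\nb_\ep=0\quad\text{on }\Gamma^0_\ep,\\
\tfrac\alpha2[D\ub_\ep\nb_\ep]_{tan}=\wb_\ep\times\nb_\ep,\qquad
\ep^2R_c[D\wb_\ep\nb_\ep]_{tan}=2N^2\beta\,\ub_\ep\times\nb_\ep\qquad\text{on }\Gamma^0_\ep .
\end{gather*}
The parameters do not depend on $\ep$ and lie in the physical range
\begin{equation}\label{phys}
0<N<1,\qquad R_c>0,\qquad 0<\alpha\le N^{-2},\qquad \beta\ge0 .
\end{equation}
We put $a=1/\alpha-N^2$ and $b=N^2\beta$, so that $a,b\ge0$ and $\gamma=a-b$.

As in \cite{BPS}, the lift $\Jb_\ep\in H^1(\Omega_\ep)^3$ is divergence free, tangent to $\Gamma^0_\ep$ and equal to $-\ep Se_3$ on $\Gamma^1_\ep$, where $S>0$. It satisfies $\|\Jb_\ep\|_{L^2}+\ep\|D\Jb_\ep\|_{L^2}\le C\ep^{1/2}$. The flux $j_\ep=\ep^{-1}\int\Jb_\ep'\,dx_3$ is then bounded in $L^2(\omega)^2$, with $\dv j_\ep=S$. After extraction of a subsequence we assume that $j_\ep\rightharpoonup j$.

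\paragraph{Weak formulation.}
Let $\mathbf V_\ep$ consist of the fields of $H^1(\Omega_\ep)^3$ which vanish on $\Gamma^1_\ep\cup\Gamma^\ell_\ep$ and are tangent to $\Gamma^0_\ep$, and let $\mathbf V^0_\ep$ be its divergence free subspace. Set
\begin{align*}
\mathfrak a_\ep(\ub,\wb;\varphi,\psi)={}&\int_{\Omega_\ep}D\ub:D\varphi+\ep^2R_c\,D\wb:D\psi+4N^2\wb\cdot\psi
-2N^2(\wb\cdot\nabla\times\varphi+\psi\cdot\nabla\times\ub)\\
&-2a\int_{\Gamma^0_\ep}(\wb\times\nb_\ep)\cdot\varphi-2b\int_{\Gamma^0_\ep}(\ub\times\nb_\ep)\cdot\psi .
\end{align*}
A \emph{weak solution} is a triple with $(\ub_\ep-\Jb_\ep,\wb_\ep,p_\ep)\in\mathbf V^0_\ep\times\mathbf V_\ep\times L^2_0(\Omega_\ep)$ such that
$\mathfrak a_\ep(\ub_\ep,\wb_\ep;\varphi,\psi)=\int p_\ep\dv\varphi$ for all $\varphi,\psi\in\mathbf V_\ep$. The energy norm is
$\|(\ub,\wb)\|_\ep^2=\|D\ub\|_{L^2}^2+\ep^2\|D\wb\|_{L^2}^2$.

\begin{df}
In a bounded or a periodic film, the problem is \emph{uniformly well posed} if there are $c,\ep_0>0$ such that, for $\ep<\ep_0$ and $(\ub,\wb)\in\mathbf V^0_\ep\times\mathbf V_\ep$,
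\begin{equation}\label{uwp}
c\|(\ub,\wb)\|_\ep\le\sup\big\{\mathfrak a_\ep(\ub,\wb;\varphi,\psi):\ (\varphi,\psi)\in\mathbf V^0_\ep\times\mathbf V_\ep,\ \|(\varphi,\psi)\|_\ep\le1\big\}.
\end{equation}
\end{df}

The form $\mathfrak a_\ep$ is a compact perturbation of a coercive one. By the Fredholm alternative, \eqref{uwp} therefore means that it defines an isomorphism whose inverse is bounded uniformly in $\ep$. In a bounded film there is then a unique weak solution, the pressure being recovered from $\dv\mathbf V_\ep=L^2_0(\Omega_\ep)$, and
\begin{equation}\label{energy}
\|(\ub_\ep,\wb_\ep)\|_\ep\le C\ep^{-1/2}.
\end{equation}
In \cite{BPS}, \eqref{uwp} and \eqref{energy} are obtained from \eqref{old2}.

\section{Notation}\label{S3}

For $\theta=(\theta_1,\theta_2)$ we write $\theta^\perp=(-\theta_2,\theta_1)$ and $\Rot\theta=\partial_1\theta_2-\partial_2\theta_1$. A prime on a vector denotes its horizontal part, and $D'$ is the horizontal gradient. The disc of $\RR^2$ with centre $0$ and radius $\rho$ is $\BB_\rho$. We denote by $\|\cdot\|$ the $L^2$ norm. For $O\subset\RR^2$, $\|\cdot\|_O$ is the $L^2$ norm on the part of the domain lying over $O$.

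\paragraph{Friction coefficients.}
Write $\Psi'(z)=\sum_{n\ne0}c_ne^{2\pi inz}$ and $\sigma=\lambda\ep^{\delta-\ell}$, $r=\ep^{\ell-1}$. We set
\begin{equation}\label{EF}
F=\Big(\lim_{\ep\to0}\frac{\sigma^2}{r}\Big)\sum_{n\neq0}2\pi|n||c_n|^2,\qquad E=\frac32F .
\end{equation}
The limit equals $0$, $\lambda^2$ or $\infty$ when $\delta$ is larger than, equal to or smaller than $\frac32\ell-\frac12$. These are the sub-critical, critical and super-critical cases.

\paragraph{Dilated film.}
To $(\ub,\wb)$ we associate $U(x)=(u,w)(x)=(\ep\ub,\ep^2\wb)(\ep x)$. It is defined on $\Dc_\ep=\Omega_\ep/\ep$, which lies over $\omega_\ep=\omega/\ep$, between $x_3=-\sigma r\Psi(x_1/r)$ and $x_3=h$. Let $\Hc_\ep$ be the image of $\mathbf V^0_\ep\times\mathbf V_\ep$. Let $d(x')$ be the distance to $\partial\omega_\ep$, with $d=\infty$ in a periodic film. For $\Phi=(\varphi,\psi)$ put
\[
\Sc(U,\Phi)=\int Du:D\varphi+R_c\,Dw:D\psi+4N^2w\cdot\psi-2N^2(w\cdot\nabla\times\varphi+\psi\cdot\nabla\times u).
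\]
Then $\ep\|(\ub,\wb)\|_\ep^2=\|DU\|^2$, and $\ep\,\mathfrak a_\ep$ becomes
\[
\Ac_\ep(U,\Phi)=\Sc(U,\Phi)-\int_{\Gamma^0_\ep/\ep}2a\,(w\times\nb_\ep)\cdot\varphi+2b\,(u\times\nb_\ep)\cdot\psi .
\]
The \emph{flux} of $U$ is $q=\int u'\,dx_3$, integrated over the whole depth.

\paragraph{Flat layers.}
Let $\LL=\RR^2\times(0,h)$, with bottom $\Gamma$. For a unit vector $\nu\in\RR^2$ let $\LL_\nu=\LL\cap\{x'\cdot\nu<0\}$ and $\tau=\nu^\perp$. The letter $\MM$ stands for $\LL$ or some $\LL_\nu$. A field $U\in H^1_{loc}(\overline\LL)^6$ is \emph{admissible} in $\MM$ if $\dv u=0$, if $U=0$ on $x_3=h$ and outside $\MM$, and if $u_3=w_3=0$ on $\Gamma$. We define
\[
\Ac(U,\Phi)=\Sc(U,\Phi)+\int_\Gamma Eu_1\varphi_1+R_cFw_1\psi_1+2a\,w'\cdot\varphi'^\perp-2b\,u'^\perp\cdot\psi' .
\]
If $F=\infty$, the terms in $E$ and $F$ are omitted, and admissibility includes $u_1=w_1=0$ on $\Gamma$. All forms are extended sesquilinearly to complex fields. An admissible $U$ is a \emph{solution in $\MM$} if $\Ac(U,\Phi)=0$ for every admissible $\Phi$ of bounded support. It is a solution over an open set $O\subset\RR^2$ if this holds for those $\Phi$ supported over compact subsets of $O$.

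\begin{df}
An \emph{edge wave} is a nonzero solution in some $\LL_\nu$ of the form $e^{i\eta x'\cdot\tau}V(x'\cdot\nu,x_3)$, with $\eta\in\RR$ and $V\in H^1(\RR\times(0,h))^6$.
\end{df}

\paragraph{The dispersion function.}
For $\kappa\ge0$ and $0\le z\le h/2$ let
\[
f^+_\kappa(z)=\frac{\cosh\kappa(h/2-z)}{\cosh(\kappa h/2)},\quad
f^-_\kappa(z)=\frac{\sinh\kappa(h/2-z)}{\sinh(\kappa h/2)},\quad
\Lambda^+_\kappa=\kappa\tanh\frac{\kappa h}2,\quad \Lambda^-_\kappa=\kappa\coth\frac{\kappa h}2,
\]
extended by continuity to $\kappa=0$. For $s\ge0$ let
\[
k=2N\sqrt{(1-N^2)/R_c},\qquad s_1=\sqrt{s^2+k^2},\qquad s_2=\sqrt{s^2+4N^2/R_c}.
\]
For each of the two signs, which we omit on the right-hand sides, put
\begin{gather*}
I_1=\int_0^{h/2}f_sf_{s_1},\qquad I_2=\frac{1}{1-N^2}\Big(\int_0^{h/2}f_s^2-N^2I_1\Big),\\
Q_0=\Lambda_s-\frac{s^2}{s_2^2}\Lambda_{s_2},\qquad Q_1=\Lambda_{s_1}-\frac{s^2}{s_2^2}\Lambda_{s_2},
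\end{gather*}
and
\begin{equation}\label{Mpm}
\begin{aligned}
M_L^\pm&=\frac1{I_2}\begin{pmatrix}1&2N^2I_1\\2N^2I_1&4N^4I_1^2+R_c\Lambda_{s_1}I_2\end{pmatrix},\\
M_T^\pm&=\frac1{Q_1-N^2Q_0}\begin{pmatrix}Q_1\Lambda_s-N^2Q_0\Lambda_{s_1}&2N^2(1-N^2)Q_0\\2N^2(1-N^2)Q_0&4N^2(1-N^2)\end{pmatrix}.
\end{aligned}
\end{equation}
The indices refer to longitudinal and transverse waves. For $J\in\{L,T\}$ and $F<\infty$ we define functions of $s$ by
\begin{gather*}
M_J=\begin{pmatrix}A_J&m_J\\m_J&B_J\end{pmatrix}=\frac{M_J^++M_J^-}2,\\
X_J=(A_J+E)B_J-(m_J+2a)(m_J-2b),\qquad Y_J=A_J(B_J+R_cF)-(m_J+2a)(m_J-2b).
\end{gather*}
The dispersion function is
\begin{equation}\label{disp}
\mathfrak D(s,t)=tX_LY_T+(1-t)X_TY_L+t(1-t)R_cEF\det(M_L-M_T),\qquad s\ge0,\ 0\le t\le1 .
\end{equation}
We say that \emph{condition} (B) holds if $\mathfrak D$ has no zero, or if $F=\infty$. Finally, $\alpha_*=\alpha_*(\beta,N,R_c,h,F)$ is the supremum of the $\alpha\in(0,N^{-2}]$ for which (B) fails, and $\alpha_*=0$ if there is none.

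\section{Main results}\label{S4}

All statements of this section assume only \eqref{phys}, and they cover the three roughness regimes unless otherwise specified.

\begin{tm}\label{T1}
\begin{itemize}
\item[(i)] In a periodic film, the problem is uniformly well posed if and only if $\alpha>\alpha_*$.
\item[(ii)] In a bounded film, it is uniformly well posed if and only if $\alpha>\alpha_*$ and there is no edge wave. In particular, this property does not depend on $\omega$.
\item[(iii)] One always has $\alpha_*<N^{-2}$. If $F<\infty$, then $\alpha_*=0$ if and only if $\beta\ge1$.
\end{itemize}
\end{tm}

\begin{rem}
For $F=0$ we have $\mathfrak D=X_LX_T$. For $\beta<1$ the threshold is then
\[
\frac1{\alpha_*}=N^2+\frac12\inf\Big\{\frac{A_JB_J}{m_J-2N^2\beta}-m_J:\ J\in\{L,T\},\ s\ge0,\ m_J(s)>2N^2\beta\Big\}.
\]
\end{rem}

\begin{tm}\label{T2}
There is an absolute constant $C_0$ such that the problem is uniformly well posed, in bounded and in periodic films, under either of the conditions
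\begin{gather}
\gamma^2<\frac{R_c(1-N^2)}{h^2}\,(1+hF),\label{new1}\\
\min\Big\{\beta,\ \frac1{\alpha N^2}-1\Big\}\ge C_0\,\frac{\sqrt{1+hE}}{1-N^2}.\label{new2}
\end{gather}
In the super-critical case, \eqref{new1} holds for all values of the parameters.
\end{tm}

Thus, for $F<\infty$, uniform well-posedness holds for all small $\alpha$ when $\beta$ is large, and it fails for all small $\alpha$ when $\beta<1$.

\subsection{Effective system}

Let $\Omega=\omega\times(0,h)$, and define the rescaled unknowns by
$(\widetilde\ub_\ep,\widetilde\wb_\ep,\widetilde p_\ep)(y)=(\ub_\ep,\wb_\ep,p_\ep)(y',\ep y_3)$.

\begin{tm}\label{T3}
Consider a bounded film in which the problem is uniformly well posed. More generally, let $\alpha>\alpha_*$ and consider any weak solutions satisfying \eqref{energy}. Then
\begin{equation}\label{conv}
\widetilde\ub_\ep\rightharpoonup(\widetilde\ub',0),\quad \ep\widetilde\wb_\ep\rightharpoonup(\widetilde\wb',0)\quad\text{in }H^1(0,h;L^2(\omega))^3,
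\qquad \ep^2\widetilde p_\ep\to p\quad\text{in }L^2(\Omega).
\end{equation}
The first two convergences are strong in $L^2(\omega_0\times(0,h))^3$ for every $\omega_0\Subset\omega$. The limits satisfy $p\in H^1(\omega)\cap L^2_0(\omega)$ and
\begin{equation}\label{eff}
\left\{\begin{aligned}
&-\partial_3^2\widetilde\ub'+\nabla p-2N^2\partial_3\widetilde\wb'^\perp=0&&\text{in }\Omega,\\
&-R_c\partial_3^2\widetilde\wb'+4N^2\widetilde\wb'-2N^2\partial_3\widetilde\ub'^\perp=0&&\text{in }\Omega,\\
&\textstyle\dv\int_0^h\widetilde\ub'\,dy_3=S&&\text{in }\omega,\\
&\widetilde\ub'=\widetilde\wb'=0&&\text{on }y_3=h,\\
&\partial_3\widetilde\ub'=-\tfrac2\alpha\widetilde\wb'^\perp+E\widetilde u_1e_1,\quad
R_c\partial_3\widetilde\wb'=-2N^2\beta\widetilde\ub'^\perp+R_cF\widetilde w_1e_1&&\text{on }y_3=0 .
\end{aligned}\right.
\end{equation}
If $F=\infty$, the last line reads $\widetilde u_1=\widetilde w_1=\partial_3\widetilde u_2=\partial_3\widetilde w_2=0$.
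\end{tm}

\begin{rem}
System \eqref{eff} is the one found in \cite[Theorem 2 and Remark 3]{BPS} under \eqref{old2}. There the friction coefficients $E_\lambda,F_\lambda$ are defined as the energies of two cell problems. These problems are solved in the proof of Lemma \ref{Lrough}, and the energies turn out to be \eqref{EF}.
\end{rem}

\subsection{Generalized micropolar Reynolds equation}

Let $\Theta=\operatorname{diag}(\Theta_1,\Theta_2)$, where
\begin{equation}\label{Theta}
\Theta_1=\Theta_D\frac{X_L(0)}{X_T(0)},\qquad \Theta_2=\Theta_D\frac{Y_L(0)}{Y_T(0)},\qquad
\Theta_D=\frac1{1-N^2}\Big(\frac{h^3}{12}+\frac{N^2h}{k^2}-\frac{N^2h^2}{2k}\coth\frac{kh}2\Big).
\end{equation}
If $F=\infty$, the two quotients are replaced by $B_L(0)/B_T(0)$ and $A_L(0)/A_T(0)$.

\begin{tm}\label{T4}
In the setting of Theorem \ref{T3}, $\Theta_1$ and $\Theta_2$ are positive, and $p$ is the unique solution in $H^1(\omega)\cap L^2_0(\omega)$ of
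\begin{equation}\label{rey}
\int_\omega(\Theta\nabla p+j)\cdot\nabla\theta=0\qquad\forall\theta\in H^1(\omega).
\end{equation}
The fields $\widetilde\ub',\widetilde\wb'$ are uniquely determined by $p$ and \eqref{eff}.
\end{tm}

Equation \eqref{rey} says that $-\dv(\Theta\nabla p)=S$, and that $\Theta\nabla p+j$ is tangent to $\partial\omega$. Our last result shows that a restriction on the parameters is needed for the convergence itself, and not only for the stability estimate.

\begin{tm}\label{T5}
Let $N,R_c,h$, the bounded domain $\omega$ and $F<\infty$ be arbitrary. There are $\alpha,\beta>0$ satisfying \eqref{phys}, and lifts $\Jb_\ep$ as in Section \ref{S2}, for which no sequence of weak solutions satisfies \eqref{energy} and converges as in \eqref{conv} to a solution of \eqref{eff} with $p\in H^1(\omega)$.
\end{tm}

\section{Proofs of the main results}\label{S5}

Up to the end of the proof of Proposition \ref{Pcrit}, $a$ and $b$ may be any real numbers.

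We use Bogovski\u\i's theorem \cite[Lemma III.3.1]{Ga}: if a bounded domain $O$ is star-shaped with respect to a ball of radius $r_0$, every $f\in L^2_0(O)$ is the divergence of some $v\in H^1_0(O)^3$ with $\|Dv\|\le C\|f\|$, where $C$ depends only on an upper bound for $\operatorname{diam}O/r_0$. For fixed $\rho$ and small $\ep$, it applies with a uniform constant to the part of $\Dc_\ep$ over any disc of radius $\rho$ centred in $\overline{\omega_\ep}$. Indeed, over such a disc the bottom and the side are graphs whose slopes tend to zero.

We also use an elementary \emph{selection principle}. If $f_1,f_2\ge0$ are functions on a measure space with $\int f_1\ge c_1>0$ and $\int f_2\le c_2$, then at some point $f_1>0$ and $f_2\le(2c_2/c_1)f_1$.

\subsection{The flat layer}

Let $\zeta\in C_c^\infty(0,h)$ have integral $1$. For a plane field $\theta(x')$, let $\Phi_\theta$ be the pair with $\varphi=(\zeta(x_3)\theta,0)$ and $\psi=0$. Then
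\begin{equation}\label{key}
\Sc(U,\Phi_\theta)=\int\zeta\,\big(D'u':D\theta-2N^2w_3\Rot\theta\big)\,dx+\int\Lc U\cdot\theta\,dx',
\quad \Lc U=\int_0^h(2N^2\zeta'w'^\perp-\zeta''u')\,dx_3 .
\end{equation}
Since $\Phi_\theta$ vanishes near the bottom, this is also the value of $\Ac(U,\Phi_\theta)$ or $\Ac_\ep(U,\Phi_\theta)$.

\paragraph{Truncation.}
The flux of an admissible field $U$ is divergence free, so $q=\nabla^\perp g$. In $\LL_\nu$ we always take $g=0$ on $\{x'\cdot\nu>0\}$. The field $\Upsilon=\int_0^{x_3}(u'-\zeta q)$ vanishes for $x_3=0$ and $x_3=h$. For $\chi\in C_c^\infty(\RR^2)$ put
\[
\Kc_\chi U=\big(\chi u+(\zeta g\nabla^\perp\chi,\,-\nabla\chi\cdot\Upsilon),\ \chi w\big).
\]
The velocity has divergence $\nabla\chi\cdot u'-\zeta q\cdot\nabla\chi-\nabla\chi\cdot(u'-\zeta q)=0$. Hence $\Kc_\chi U$ is admissible. It is supported over $\operatorname{supp}\chi$ and is linear in $\chi$. If $U$ has bounded support, $g$ can be chosen with bounded support, and a partition of unity splits $U$ into admissible pieces. Applying this to test fields shows that being a solution is a local property.

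Fix a real $\chi\in C^\infty_c(\BB_1)$ equal to $1$ on $\BB_{1/2}$. For $\rho\ge1$, write $\chi_\rho=\chi(\cdot/\rho)$ and $\Kc_\rho=\Kc_{\chi_\rho}$. In $\LL$ we normalize $g$ by zero mean on $\BB_\rho$, unless stated otherwise. Poincar\'e's inequality gives
\begin{equation}\label{trunc}
\|g\|_{\BB_\rho}\le C\rho\|q\|_{\BB_\rho},\qquad \|D\Kc_\rho U\|\le C\|DU\|_{\BB_\rho}.
\end{equation}

\paragraph{Parallel flows.}
For $\xi\in\RR^2$, call $V(x_3)$ a \emph{$\xi$-profile} if $e^{i\xi\cdot x'}V$ is admissible in $\LL$. Let $\Ac_\xi$ be the form induced by $\Ac$ on such profiles, per unit horizontal area. A \emph{parallel flow} with pressure gradient $G\in\RR^2$ is a $0$-profile $V$ such that
\begin{equation}\label{par}
\Ac_0(V,\Phi)=-G\cdot\int_0^h\varphi'\,dx_3\qquad\text{for all $0$-profiles }\Phi .
\end{equation}
Then $u_3=w_3=0$, and \eqref{par} is the weak form of \eqref{eff}, without its third line, with $\nabla p=G$. Under (B), Lemma \ref{Lpar} in the Appendix shows that each $G$ gives exactly one parallel flow, that its flux is $-\Theta G$, and that $\Theta$ is positive definite. We denote by $\Uc q$ the parallel flow of flux $q$. Taking $\Phi=\Phi_\theta$ with constant $\theta$ in \eqref{par} gives
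\begin{equation}\label{LU}
\Lc\,\Uc q=\Theta^{-1}q .
\end{equation}

\begin{lm}\label{Lliou}
Assume {\rm(B)} and let $\mu(x')=(1+|x'|)^{-3}$. Every solution $U$ in $\LL$ with $\int\mu|DU|^2<\infty$ is a parallel flow.
\end{lm}

\begin{proof}
Let $f=f_1(x')f_2(x_3)$, where $\widehat f_1\in C_c^\infty(\RR^2\setminus\{0\})$ and $f_2\in L^2(0,h)^6$. By Lemma \ref{Ldet}, $\Ac_\xi$ is invertible for $\xi\ne0$. So there is a unique $\xi$-profile $\widehat\Phi(\xi)$ with
$\Ac_\xi(V,\widehat\Phi(\xi))=\int_0^hV\cdot\overline{\widehat f(\xi)}$ for all $\xi$-profiles $V$. In the coordinates \eqref{coord}, the space of profiles is fixed and the form is smooth in $\xi\neq0$. Hence $\widehat\Phi$ is smooth, with compact support away from $0$. Its inverse Fourier transform $\Phi$ is admissible, is a Schwartz function of $x'$ with values in $H^1(0,h)^6$, and has a Schwartz stream function.

By Plancherel's theorem, $\Ac(\Kc_\rho U,\Phi)=\int\Kc_\rho U\cdot\overline f$. The fields $\Kc_\rho U$ equal $U$ over $\BB_{\rho/2}$, and their norms grow polynomially by \eqref{trunc}. Therefore $\Ac(U,\Phi)=\int U\cdot\overline f$. On the other hand, truncating $\Phi$ with its Schwartz stream function gives $\Ac(U,\Phi)=\lim\Ac(U,\Kc_\rho\Phi)=0$.

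Thus $\int_0^hU\cdot\overline{f_2}\,dx_3$ has its Fourier transform supported at the origin, and it is a polynomial. The only polynomials in $L^2(\mu\,dx')$ are the constants, so $U=U(x_3)$. If $\Phi$ is a $0$-profile of zero flux, then, with $g=0$, we have $0=\Ac(U,\Kc_\chi\Phi)=\Ac_0(U,\Phi)\int\chi$ for every real $\chi\in C_c^\infty(\RR^2)$. This yields \eqref{par} for some $G$.
\end{proof}

\subsection{Local behaviour near the rough bottom}

We flatten $\Dc_\ep$ by setting $U^\flat(x)=U\big(x',x_3-(1-x_3/h)\sigma r\Psi(x_1/r)\big)$. The differential of this change of variables is $I+O(\sigma)$. Hence it changes the norms, the terms of $\Ac_\ep$ and the divergence only by errors of order $\sigma$ relative to the $H^1$ norms. A field $v$ is tangent to the bottom exactly when
\begin{equation}\label{tang}
v_3^\flat=-\sigma\Psi'(x_1/r)\,v_1^\flat\quad\text{on }\Gamma .
\end{equation}

Take a sequence $\ep\to0$ and points $x'_\ep$ of one of the following two kinds. Either $x_\ep'\in\omega_\ep$ and $d(x'_\ep)\to\infty$, and we set $\MM=\LL$. Or $x'_\ep\in\partial\omega_\ep$ and the outer normal there tends to $\nu$, and we set $\MM=\LL_\nu$. We move the origin to $x'_\ep$. This only shifts the phase of $\Psi$, which has no effect on the argument.

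Fix $\rho>0$. A sequence $U_\ep$, defined over $\BB_\rho$, is called \emph{regular with limit $U$} if
\begin{itemize}
\item $\dv u_\ep=0$, and $u_\ep,w_\ep$ are tangent to the bottom;
\item $U_\ep$ vanishes on the side, beyond which it is extended by zero, and its trace on the top tends to $0$ in $L^2$;
\item $U_\ep^\flat\rightharpoonup U$ in $H^1(\BB_\rho\times(0,h))^6$.
\end{itemize}

\begin{lm}\label{Lrough}
The limit of a regular sequence is admissible in $\MM$ over $\BB_\rho$. Let $\Phi$ be admissible in $\MM$, with compact support over $\BB_\rho$. Then there are $\Phi_\ep\in\Hc_\ep$, supported over $\overline{\BB_\rho}$, such that $\Phi_\ep^\flat\rightharpoonup\Phi$ in $H^1$ and
\[
\Ac_\ep(U_\ep,\Phi_\ep)\to\Ac(U,\Phi),\qquad \Ac_\ep(\Phi_\ep,U_\ep)\to\Ac(\Phi,U)
\]
for every regular sequence, or subsequence, $U_\ep$ with limit $U$.
\end{lm}

\begin{proof}
\emph{Step 1. Cell problems.} Put $\kappa_n=2\pi|n|$ and $\mathsf e_n(z)=e^{2\pi inz_1-\kappa_nz_3}$, and define
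\begin{align*}
\widehat\phi^1&=\sum c_n\mathsf e_n\Big(-\frac i2\sgn(n)(1+\kappa_nz_3),\,0,\,1+\frac{\kappa_nz_3}2\Big),&\widehat\pi^1&=\sum\kappa_nc_n\mathsf e_n,\\
\widehat\phi^2&=\sum c_n\mathsf e_n\,(0,0,1),&\widehat\pi^2&=0 .
\end{align*}
These functions are real. Since $\sum\kappa_n^2|c_n|^2<\infty$, the $\widehat\phi^l$ are bounded, and $\Xi(z_1)=\sum\kappa_nc_ne^{2\pi inz_1}$ belongs to $L^2(0,1)$. Termwise differentiation gives $\Delta\widehat\phi^l=\nabla\widehat\pi^l$ and $\dv\widehat\phi^1=0$ for $z_3>0$. On $z_3=0$ it gives
\[
\widehat\phi^l_3=\Psi',\qquad -\partial_3\widehat\phi^l+\widehat\pi^le_3=k_l\,\Xi\,e_3,\qquad k_1=\tfrac32,\quad k_2=1 .
\]
In particular the Dirichlet energy of $\widehat\phi^l$ over one period is $k_l\int_0^1\Xi\Psi'=k_l\sum\kappa_n|c_n|^2$.

The functions $r^{-1/2}(D\widehat\phi^l)(x/r)$ and $r^{-1/2}\widehat\pi^l(x/r)$ are bounded in $L^2$ over $\BB_\rho$. They concentrate on $\Gamma$, so they tend weakly to zero. Let $v$ satisfy \eqref{tang}, and let $\theta$ be a smooth function vanishing near $x_3=h$ and $|x'|=\rho$. Green's formula gives
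\begin{equation}\label{green}
r^{-1/2}\int(D\widehat\phi^l-\widehat\pi^lI)(x/r):D(\theta v^\flat)=-k_l\frac{\sigma}{r^{1/2}}\int_\Gamma(\Xi\Psi')(x_1/r)\,\theta v_1^\flat .
\end{equation}
The function $(\Xi\Psi')(x_1/r)$ converges weakly in $L^2_{loc}$ to $\sum\kappa_n|c_n|^2>0$.

\emph{Step 2. Admissibility.} The constraints pass to the limit by compactness of traces and \eqref{tang}, except for $u_1=w_1=0$ when $F=\infty$. In that case $\sigma r^{-1/2}\to\infty$, while the left side of \eqref{green} stays bounded for $v=u_\ep$ and $v=w_\ep$. Hence $\int_\Gamma\theta u_1=\int_\Gamma\theta w_1=0$ for all $\theta$.

\emph{Step 3. Smooth test fields.} Let $\Phi$ be smooth, vanish near the top, the side and $|x'|=\rho$, and satisfy the constraints on $\Gamma$. We do not assume $\dv\varphi=0$ in this step. If $F=\infty$, take $\Phi_\ep^\flat=\Phi$. Otherwise take
\[
\varphi_\ep^\flat=\varphi-\sigma\varphi_1\widehat\phi^1(x/r)+\sigma^2\varphi_1\,(\widehat\phi^1_1\widehat\phi^1_3)(x/r)\,e_3,\qquad
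\psi_\ep^\flat=\psi-\sigma\psi_1\widehat\phi^2(x/r).
\]
In both cases \eqref{tang} holds exactly, and $\Phi_\ep^\flat\to\Phi$ uniformly. For $F<\infty$ we have
\[
D\varphi_\ep^\flat=D\varphi-\frac\sigma r\varphi_1(D\widehat\phi^1)(x/r)+o(1)\quad\text{in }L^2,
\]
and the squared norm of the middle term tends to $E\int_\Gamma\varphi_1^2$. The same holds for $\psi_\ep$, with $\widehat\phi^2$ and $F$. Consequently $\Phi^\flat_\ep\rightharpoonup\Phi$ in $H^1$, $\limsup\|\Phi_\ep\|_{H^1}\le C\|\Phi\|_{H^1}$, and $\|\dv\varphi_\ep\|\to\|\dv\varphi\|$.

We claim that
\begin{equation}\label{unif}
|\Ac_\ep(W,\Phi_\ep)-\Ac(W^\flat,\Phi)|+|\Ac_\ep(\Phi_\ep,W)-\Ac(\Phi,W^\flat)|\to0,
\end{equation}
uniformly over pairs $W=(u,w)$ of tangent fields with $\dv u=0$ and $H^1$ norm at most $1$ over $\BB_\rho$. For $F=\infty$, only the errors of flattening are involved. For $F<\infty$, the terms containing at most one derivative converge uniformly by Rellich's theorem. For the principal term, multiply \eqref{green} by $-\sigma r^{-1/2}$ and take $l=1$, $\theta=\varphi_1$, $v=u$. The terms containing $\nabla\varphi_1$ tend to zero by Rellich's theorem. The remaining pressure term tends to zero because $\|\dv u^\flat\|=O(\sigma)$. By compactness of the trace,
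\[
-\frac\sigma r\int\varphi_1(D\widehat\phi^1)(x/r):Du^\flat=E\int_\Gamma\varphi_1u_1^\flat+o(1)
\]
uniformly in $W$. In the same way, $l=2$ produces $R_cF\int_\Gamma\psi_1w^\flat_1$. This proves \eqref{unif}.

\emph{Step 4. General test fields.} Approximate an admissible $\Phi$ in $H^1$, component by component, by fields as in Step 3. Since \eqref{unif} is uniform in $W$, a diagonal extraction gives tangent fields $\Phi_\ep$ satisfying \eqref{unif}, with $\Phi_\ep^\flat\rightharpoonup\Phi$ and $\|\dv\varphi_\ep\|\to0$. Tangency implies $\int\dv\varphi_\ep=0$. By Bogovski\u\i's theorem over $\BB_\rho$, a correction tending to zero in $H^1_0$ makes $\varphi_\ep$ divergence free. The lemma now follows from \eqref{unif}.
\end{proof}

\subsection{A priori estimates}

We call $U_\ep$ an \emph{approximate solution} if it is bounded in $H^1(\Dc_\ep)^6$, if $\dv u_\ep=0$, if $u_\ep,w_\ep$ are tangent to the bottom, if its trace on the top tends to zero in $L^2(\omega_\ep)$, and if
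\[
\Ac_\ep(U_\ep,\Phi)=\int\mathcal G_\ep:D\Phi\quad\forall\Phi\in\Hc_\ep,\qquad\text{with }\|\mathcal G_\ep\|\to0 .
\]
We denote its flux by $q_\ep$. We fix positive numbers $\iota_\ep\to0$ which dominate the sum of $\|\mathcal G_\ep\|^2$ and the squared norm of the trace on the top.

\begin{lm}\label{Lint}
Assume {\rm(B)}. For every approximate solution and every sequence $\rho_\ep\to\infty$, the norm of $U_\ep-\Uc q_\ep$ in $L^2(\{d>\rho_\ep\}\times(0,h))$ tends to zero.
\end{lm}

\begin{proof}
Suppose that it stays bounded below along a subsequence. For $z\in\omega_\ep$ with $d(z)>\rho_\ep-1$, let $f_1(z)$ be the integral of $|U_\ep-\Uc q_\ep|^2$ over $(z+\BB_1)\times(0,h)$, and let
\[
f_2(z)=\int\mu(x'-z)\Big(|U_\ep|^2+|DU_\ep|^2+\frac{|\mathcal G_\ep|^2}{\iota_\ep}\Big)dx+\frac1{\iota_\ep}\int\mu(x'-z)|U_\ep(x',h)|^2dx' .
\]
In a periodic film the fields are lifted to $\RR^2$ in these definitions. By Fubini's theorem, $\int f_1\ge c$, and $\int f_2\le C$ since $\mu$ is integrable. The selection principle gives a point $x'_\ep$ at which $f_1>0$ and $f_2\le Cf_1$.

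Move the origin there and divide $U_\ep$ by $f_1(x'_\ep)^{1/2}$. A subsequence is regular over every disc, and the normalized $\mathcal G_\ep$ tend to zero in $L^2_{loc}$. By Lemma \ref{Lrough}, the limit $U$ is a solution in $\LL$ with $\int\mu|DU|^2<\infty$. By Rellich's theorem, $\|U-\Uc q\|_{\BB_1}=1$. This contradicts Lemma \ref{Lliou}.
\end{proof}

\begin{lm}\label{Ledge}
Consider a bounded film and assume that there is no edge wave. If $U_\ep\in\Hc_\ep$ is an approximate solution, then $\|U_\ep\|_{\{d<\rho_0\}}\to0$ for every $\rho_0>0$.
\end{lm}

\begin{proof}
Suppose that $\|U_\ep\|_{\{d<\rho_0\}}\ge c>0$ along a subsequence. Let $\rho>2\rho_0+2$. The constants below do not depend on $\rho$.

\emph{Step 1. A solution near a straight wall.} Choose a maximal $\rho/2$-separated subset of $\partial\omega_\ep$. The discs of radius $\rho$ about its points cover $\{d<\rho_0\}$. The discs of radius $4\rho$ have an overlap bounded by an absolute constant. By the selection principle we can take one of these points as the origin in such a way that
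\[
\|DU_\ep\|^2_{\BB_{4\rho}}+\iota_\ep^{-1}\|\mathcal G_\ep\|^2_{\BB_{4\rho}}\le C\|U_\ep\|^2_{\BB_\rho\cap\{d<\rho_0\}}\ne0 .
\]
Normalize, and let $\ep\to0$ along a subsequence. Lemma \ref{Lrough} gives a direction $\nu=\nu_\rho$ and a solution $W$ in $\LL_\nu$ over $\BB_{4\rho}$ such that
\[
\|DW\|_{\BB_{4\rho}}\le C,\qquad \|W\|_{\BB_\rho\cap\{|x'\cdot\nu|<\rho_0\}}=1 .
\]

\emph{Step 2. Selection of a frequency.} Fix a real $\vartheta\in C_c^\infty(-3,3)$ equal to $1$ on $[-2,2]$. For $\eta\in\RR$ and $x'\in\BB_\rho$ put
\[
W_\eta(x)=\int_\RR\vartheta(t/\rho)\,e^{-i\eta t}\,W(x'+t\tau,x_3)\,dt .
\]
As a superposition of translates along the wall, $W_\eta$ is a solution over $\BB_\rho$. Moreover, $(\partial_\tau-i\eta)W_\eta$ is given by the same formula with $\vartheta$ replaced by $-\vartheta'/\rho$. Let $\Sigma=\BB_\rho\cap\{|x'\cdot\tau|<1\}$, and let $\Sigma_0\subset\Sigma$ be the rectangle $\{|x'\cdot\tau|<1,\ |x'\cdot\nu|<\rho_0\}$. Plancherel's theorem in $t$ gives
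\[
\int_\RR\|W_\eta\|_{\Sigma_0}^2\,d\eta\ge4\pi,\qquad
\int_\RR\Big(\|DW_\eta\|_\Sigma^2+\rho^2\|(\partial_\tau-i\eta)W_\eta\|^2_\Sigma\Big)d\eta\le C .
\]
By the selection principle there are a number $\eta_\rho$ and a multiple $W^\rho$ of $W_{\eta_\rho}$ with
\[
\|W^\rho\|_{\Sigma_0}=1,\qquad \|DW^\rho\|_\Sigma\le C,\qquad \|(\partial_\tau-i\eta_\rho)W^\rho\|_\Sigma\le C/\rho .
\]
These relations also imply $|\eta_\rho|\le C$.

\emph{Step 3. Conclusion.} Let $\rho\to\infty$ along a sequence for which $\nu_\rho\to\nu$ and $\eta_\rho\to\eta$. A subsequence of $W^\rho$ converges locally weakly to a field $W^\infty$ of finite $H^1$ norm over the strip $\{|x'\cdot\tau|<1\}$. This field is admissible in $\LL_\nu$ over the strip, and it is nonzero by Rellich's theorem. Since $\partial_\tau W^\infty=i\eta W^\infty$, it has the form $e^{i\eta x'\cdot\tau}V(x'\cdot\nu,x_3)$ with $V\in H^1$.

A test field supported over a compact subset of $\{|x'\cdot\tau|<1,\ x'\cdot\nu<0\}$ can be used for $W^\rho$ when $\rho$ is large. Any other test field over the strip is a limit of its translates in the direction $-\nu$. So $W^\infty$ is a solution over the strip. By translation invariance and locality, $e^{i\eta x'\cdot\tau}V$ is a solution in all of $\LL_\nu$. It is an edge wave, which is a contradiction.
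\end{proof}

The two lemmas give no control of the flux away from the wall. For this we use \eqref{key} together with the following sign property. If $U_\ep$ is bounded in $H^1(\Dc_\ep)^6$ and $0\le\chi_\ep(x')\le1$, then
\begin{equation}\label{sign}
\liminf_{\ep\to0}\int\chi_\ep\,\zeta\,D'u_\ep':Dq_\ep\,dx\ \ge\ -C\|\zeta-1/h\|_{L^2(0,h)},
\end{equation}
where $C$ does not depend on $\zeta$. Indeed, the depth and the slope of the riblets tend to zero, so $Dq_\ep=\int_0^hD'u_\ep'\,dx_3+o(1)$ in $L^2(\omega_\ep)$. If $\zeta$ is replaced by $1/h$ on $(0,h)$, the integral therefore becomes $h^{-1}\int\chi_\ep|Dq_\ep|^2+o(1)$. The Cauchy--Schwarz inequality gives \eqref{sign}. Note that $\|\zeta-1/h\|_{L^2(0,h)}$ can be made arbitrarily small.

\subsection{Uniform well-posedness}

\begin{prop}\label{Pcrit}
For any real $a,b$, the following assertions are equivalent.
\begin{itemize}
\item[(U)] The problem is uniformly well posed.
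\item[(L)] For $\MM=\LL$ and, in a bounded film, also for each $\MM=\LL_\nu$, there is $c>0$ such that every admissible $U\in H^1(\MM)^6$ satisfies
\[
c\|DU\|\le\sup\{|\Ac(U,W)|:\ W\text{ admissible in }\MM,\ \|DW\|\le1\}.
\]
\item[(W)] Condition {\rm(B)} holds and, in a bounded film, there is no edge wave.
\end{itemize}
\end{prop}

\begin{proof}
\emph{{\rm(U)} implies {\rm(L)}.} It is enough to consider real fields. If $U\in H^1(\MM)^6$ is admissible, $\Kc_\rho U$ converges weakly to $U$ by \eqref{trunc}. By Mazur's lemma, admissible fields of bounded support are therefore dense. Let $\Phi$ be one of them. Every unit vector $\nu$ is an outer normal of a bounded $C^1$ domain, so Lemma \ref{Lrough} applies and gives fields $\Phi_\ep$. Choose $W_\ep\in\Hc_\ep$ with $\|DW_\ep\|\le1$ and $\Ac_\ep(\Phi_\ep,W_\ep)\ge c\|D\Phi_\ep\|$. A subsequence of $W_\ep$ is regular over every disc. Its limit $W$ is admissible, with $\|DW\|\le1$, and $\Ac(\Phi,W)\ge c\|D\Phi\|$ by lower semicontinuity.

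\emph{{\rm(L)} implies {\rm(W)}.} Let $U$ be either an edge wave, or $e^{i\xi\cdot x'}V(x_3)$ with $\xi\ne0$ and $V$ a $\xi$-profile. Put $n_\rho=\rho^{1/2}$ in the first case and $n_\rho=\rho$ in the second. The $H^1$ norm of $U$ over $\BB_\rho$ is $O(n_\rho)$. The functions
\[
\rho\,n_\rho^{-1}q(\rho\,\cdot)\qquad\text{and}\qquad\rho\,n_\rho^{-1}(\Lc U)(\rho\,\cdot)
\]
tend weakly to zero in $L^2(\BB_1)$, by concentration on a line in the first case and by oscillation in the second. By Rellich's theorem, $\|g\|_{\BB_\rho}=o(\rho n_\rho)$. Hence $\|\Kc_\rho U-\chi_\rho U\|_{H^1}=o(n_\rho)$.

Let $W$ be admissible with $\|DW\|\le1$ and stream function $g_W$, and put $\theta=g_W\nabla^\perp\chi_\rho$. By \eqref{trunc}, $\|\theta\|+\rho\|D\theta\|\le C$, so $\rho\,\theta(\rho\,\cdot)$ stays in a compact subset of $L^2(\BB_1)$. By \eqref{key}, $\Ac(U,\Phi_\theta)=o(n_\rho)$ uniformly in $W$. Also $\Kc_\rho W-\chi_\rho W-\Phi_\theta$ is $O(1/\rho)$ in $H^1$, and moving $\chi_\rho$ from one argument of $\Ac$ to the other costs $O(n_\rho/\rho)$. Therefore $\Ac(\Kc_\rho U,W)=\Ac(U,\Kc_\rho W)+o(n_\rho)$ uniformly in $W$, and (L) gives
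\begin{equation}\label{quasi}
c\|DU\|_{\BB_{\rho/2}}\le\sup_W|\Ac(U,\Kc_\rho W)|+o(n_\rho).
\end{equation}
For an edge wave the supremum is zero and the left side is at least $c'n_\rho$ with $c'>0$. This is impossible.

Now let $F<\infty$ and take $V=\Ec\zb$ with $\zb\in\mathbb C^4$, in the notation of Lemma \ref{Ldet}. If $\Phi$ is admissible and supported over $\BB_\rho$, then
\[
|\Ac(U,\Phi)|=\Big|\Ac_\xi\Big(V,\int e^{-i\xi\cdot x'}\Phi\,dx'\Big)\Big|\le C\rho\,|K\zb|\,\|D\Phi\| .
\]
The left side of \eqref{quasi} is at least $c'\rho|\zb|$. Letting $\rho\to\infty$ gives $|K\zb|\ge c''|\zb|$, with $c''>0$ independent of $\xi$. Hence $|\mathfrak D|\ge(c'')^4$ for $s>0$, and by continuity also for $s=0$. This proves (B).

\emph{{\rm(W)} implies {\rm(U)}.} If (U) fails, the Riesz theorem gives an approximate solution $U_\ep\in\Hc_\ep$ with $\|DU_\ep\|=1$. By Lemma \ref{Ledge} there are $\rho_\ep\to\infty$ with $\|U_\ep\|_{\{d\le\rho_\ep\}}\to0$; in a periodic film this set is empty. Together with Lemma \ref{Lint}, this gives
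\begin{equation}\label{glob}
\|U_\ep-\Uc q_\ep\|_{L^2(\omega_\ep\times(0,h))}\to0 .
\end{equation}
The flux $q_\ep$ is divergence free and bounded in $H^1_0(\omega_\ep)^2$. So $\Phi_{q_\ep}$ is bounded in $\Hc_\ep$, and $\Ac_\ep(U_\ep,\Phi_{q_\ep})\to0$. We evaluate this quantity by \eqref{key}. The term containing $w_{\ep,3}$ tends to zero by \eqref{glob}. Using \eqref{LU}, \eqref{glob} and \eqref{sign}, we get
\[
\limsup\int\Theta^{-1}q_\ep\cdot q_\ep\le C\|\zeta-1/h\|_{L^2(0,h)}.
\]
Since $\zeta$ is arbitrary and $\Theta$ is positive definite, $\|q_\ep\|\to0$. By \eqref{glob}, and since the depth of the riblets tends to zero, $\|U_\ep\|\to0$. The trace on the bottom tends to zero too, because its squared norm is at most $C\|U_\ep\|\|DU_\ep\|$. Therefore
\[
\|Du_\ep\|^2+R_c\|Dw_\ep\|^2=\Ac_\ep(U_\ep,U_\ep)+o(1)\to0,
\]
which contradicts $\|DU_\ep\|=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
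By Lemma \ref{Lthr}, condition (B) is equivalent to $\alpha>\alpha_*$, and (iii) holds. Statements (i) and (ii) then follow from Proposition \ref{Pcrit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We verify (L) for real fields. In the flat layer, integration by parts gives $\|\nabla\times u\|=\|Du\|$ for admissible fields of finite energy. Hence
\begin{equation}\label{Spos}
\Sc(U,U)\ge(1-N^2)\|Du\|^2+R_c\|Dw\|^2 .
\end{equation}

\emph{Step 1. Condition \eqref{new1}.} If $F=\infty$, all boundary terms vanish on admissible fields, so $\Ac=\Sc$ is coercive. Otherwise the boundary integrand of $\Ac(U,U)$ is
$Eu_1^2+R_cFw_1^2+2\gamma(u_1w_2-u_2w_1)$. Each component $v$ of $U$ satisfies $\int_\Gamma v^2\le h\|\nabla v\|^2$. So $\Ac$ is coercive as soon as
\[
\gamma^2<\Big(\frac{1-N^2}h+E\Big)\frac{R_c}h\qquad\text{and}\qquad \gamma^2<\frac{1-N^2}h\Big(\frac{R_c}h+R_cF\Big).
\]
Both inequalities follow from \eqref{new1}, because $E\ge F$.

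\emph{Step 2. A test field.} Let $F<\infty$ and put $|||\varphi|||^2=\|D\varphi\|^2+E\int_\Gamma\varphi_1^2$. For an admissible $U\in H^1(\MM)^6$ write $w=w^0+w^1$, where $w^0\in H^1_0(\MM)^3$ and $(-R_c\Delta+4N^2)w^1=0$. We construct an admissible $(\varphi,0)$ such that
\begin{equation}\label{dual}
\int_\Gamma w'\cdot\varphi'^\perp=-\|w^1\|^2,\qquad |||\varphi|||\le K_0\|w^1\|,\qquad K_0=C_1\sqrt{1+hE},
\end{equation}
where $C_1$ is an absolute constant.

Let $Z\in H^1_0(\MM)^3$ solve $(-\Delta+4N^2/R_c)Z=w^1$. By odd reflection, $Z\in H^2$ and $\|D^2Z\|=\|\Delta Z\|\le\|w^1\|$. Green's formula gives $\|w^1\|^2=\int_\Gamma w'\cdot\partial_3Z'$. Let $\vartheta$ be a fixed smooth function, equal to $1$ near $0$ and to $0$ on $[1/2,\infty)$. Put $d_\nu=|x'\cdot\nu|$ in $\LL_\nu$ and $d_\nu=\infty$ in $\LL$, and define
\[
\chi=\vartheta(x_3/h)\,\vartheta(x_3/d_\nu),\qquad \varphi=\nabla\times(\chi Z).
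\]
The function $\chi$ is supported in $\{x_3\le d_\nu\}$, and $|D^l\chi|\le C\min(d_\nu,h)^{-l}$ for $l=1,2$. Poincar\'e's inequality gives $h^{-2}\|Z\|+h^{-1}\|DZ\|\le C\|D^2Z\|$. The field $\partial_3Z$ vanishes on the side, and $Z$ and $D'Z$ vanish on $\Gamma$. So Hardy's inequality gives
\[
\Big\|\frac Z{x_3d_\nu}\Big\|\le2\Big\|\frac{\partial_3Z}{d_\nu}\Big\|\le4\|D^2Z\|,\qquad \Big\|\frac{D'Z}{x_3}\Big\|\le2\|D^2Z\| .
\]
It follows that $\|D\varphi\|\le C_1\|w^1\|$. The field $\varphi$ is divergence free, vanishes on the top and the side, and equals $((\partial_3Z')^\perp,0)$ on $\Gamma$. This proves \eqref{dual}.

\emph{Step 3. Condition \eqref{new2}.} Take $C_0=9C_1$. Transposing $\Ac_\ep$ replaces $(a,b)$ by $(-b,-a)$, and it preserves uniform well-posedness. Since Proposition \ref{Pcrit} holds for all real $a,b$, it suffices to prove (L) when
\[
ab>0,\qquad |a|\ge|b|,\qquad \kappa:=\frac{N^2}{|b|}\le\frac{1-N^2}{9K_0}.
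\]
Note that $N^2\le\kappa|a|$. If (L) fails, there is a sequence of admissible fields with $\|DU\|=1$ along which $\Ac(U,\cdot)$ tends to zero in the dual norm. After extraction, the quantities
\[
|||u|||,\qquad\|w^0\|,\qquad\|w^1\|,\qquad-\sgn(a)\int_\Gamma u'^\perp\cdot w'
\]
have limits $\mathsf x,\mathsf y_0,\mathsf y_1,\mathsf t$. The fields $w^0$ and $w^1$ are orthogonal for the quadratic form $R_c\|D\cdot\|^2+4N^2\|\cdot\|^2$. Testing with $(0,w^0)$ and $(0,w^1)$, and dropping nonnegative terms, we obtain
\[
\mathsf y_0\le\mathsf x/2,\qquad \mathsf t\le\kappa\,\mathsf x\mathsf y_1 .
\]
Testing with $(u,0)$ gives $\mathsf x^2\le2N^2\mathsf x(\mathsf y_0+\mathsf y_1)+2|a|\mathsf t$, and hence
\[
(1-N^2)\mathsf x^2\le4\kappa\,\mathsf x\,|a|\mathsf y_1 .
\]
Testing with $(\varphi,0)$ from \eqref{dual} gives
\[
2|a|\mathsf y_1^2\le K_0\mathsf y_1\big(\mathsf x+2N^2(\mathsf y_0+\mathsf y_1)\big)\le2K_0\mathsf y_1(\mathsf x+\kappa|a|\mathsf y_1).
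\]
As $K_0\kappa\le1/2$, we deduce $|a|\mathsf y_1\le2K_0\mathsf x$. Thus $(1-N^2)\mathsf x^2\le8K_0\kappa\,\mathsf x^2$, which forces $\mathsf x=0$. Testing with $(0,w)$ then gives $\|Dw\|\to0$. This contradicts $\|DU\|=1$.
\end{proof}

\subsection{Passage to the limit}

\begin{proof}[Proof of Theorems \ref{T3} and \ref{T4}]
Condition (B) holds, so $\Theta$ is positive definite by Lemma \ref{Lpar}. Let $U_\ep$ be the dilated solution. The map $U\mapsto\widetilde U(y)=\ep^{-1}U(y'/\ep,y_3)$ preserves $L^2$ norms, and $\widetilde U_\ep=(\widetilde\ub_\ep,\ep\widetilde\wb_\ep)$. We write $\widetilde q_\ep$ for the rescaled flux.

\emph{Step 1. Velocity and microrotation.} The trace of $U_\ep$ on the top has norm $O(\ep)$. By \eqref{energy}, $U_\ep$ is thus an approximate solution with $\mathcal G_\ep=0$. The functions $\widetilde U_\ep$, $\partial_3\widetilde U_\ep$ and $\ep D'\widetilde U_\ep$ are bounded in $L^2$. Along a subsequence, $\widetilde q_\ep\rightharpoonup q$ in $L^2(\omega)^2$. By Lemma \ref{Lint},
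\begin{equation}\label{loc}
\widetilde U_\ep-\Uc\widetilde q_\ep\to0\quad\text{in }L^2(\omega_0\times(0,h))\text{ for all }\omega_0\Subset\omega .
\end{equation}
Hence $\widetilde U_\ep\rightharpoonup\Uc q$ in $H^1(0,h;L^2(\omega))^6$. The field $\widetilde q_\ep-j_\ep$ is divergence free and lies in $H^1_0(\omega)^2$. So $\dv\widetilde q_\ep=\dv q=S$, and
\begin{equation}\label{flux}
\int_\omega(q-j)\cdot\nabla\theta=0\qquad\forall\theta\in H^1(\omega).
\end{equation}

\emph{Step 2. Pressure.} The pressure associated with $U_\ep$ is $\Pi_\ep(x)=\ep^2p_\ep(\ep x)$. Over each unit disc centred in $\omega_\ep$, Bogovski\u\i's theorem and the equation bound the $L^2$ distance of $\Pi_\ep$ to the constants by the local $H^1$ norm of $U_\ep$. The same bound then holds for $\Pi_\ep-\int\zeta\Pi_\ep\,dx_3$. We sum over a cover with bounded overlap and rescale. This gives, on the whole rescaled film,
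\begin{equation}\label{press}
\|\ep^2\widetilde p_\ep-P_\ep\|\le C\ep,\qquad P_\ep(y')=\ep^2\int_0^h\zeta\,\widetilde p_\ep\,dy_3 .
\end{equation}
For $\theta\in H^1_0(\omega)^2$, formula \eqref{key} applied to $\ep\theta(\ep x')$ gives
\begin{equation}\label{key2}
\int_\omega P_\ep\dv\theta=\int_\Omega\zeta\Big(\ep D'\widetilde\ub'_\ep:\ep D\theta-2N^2(\ep\widetilde w_{\ep,3})\,\ep\Rot\theta\Big)+\int_\omega\Lc\widetilde U_\ep\cdot\theta .
\end{equation}
Thus $\nabla P_\ep+\Lc\widetilde U_\ep=O(\ep)$ in $H^{-1}(\omega)$. By \eqref{LU}, $\Lc\widetilde U_\ep$ tends to $\Theta^{-1}q$ weakly in $L^2(\omega)$, hence strongly in $H^{-1}(\omega)$. We apply Ne\v cas's inequality $\|P-\overline P\|\le C\|\nabla P\|_{H^{-1}(\omega)}$, where $\overline P$ is the mean of $P$. It shows that $P_\ep-\overline P_\ep$ converges in $L^2(\omega)$ to some $p\in L_0^2(\omega)$ with $\nabla p=-\Theta^{-1}q$. Since $p_\ep$ has zero mean and the rescaled depth tends uniformly to $h$, \eqref{press} gives $\overline P_\ep\to0$.

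This proves \eqref{conv}. The limit $\Uc q$ is the parallel flow with pressure gradient $\nabla p$, so \eqref{eff} holds, and \eqref{flux} becomes \eqref{rey}. The solution of \eqref{rey} is unique by the Lax--Milgram lemma, so the extraction of Step 1 was unnecessary.

\emph{Step 3. Strong convergence.} Since $-\dv(\Theta\nabla p)=S$, the field $q$ is smooth in $\omega$. On a disc $O\Subset\omega$, write $\widetilde q_\ep-q=\nabla^\perp g_\ep$ with $g_\ep$ of zero mean. Then $g_\ep\to0$ in $L^2(O)$. For $\chi\in C_c^\infty(O)$ with $0\le\chi\le1$, the divergence free field $\theta_\ep=\nabla^\perp(\chi g_\ep)$ satisfies
\[
\theta_\ep=\chi(\widetilde q_\ep-q)+o(1),\qquad \ep D\theta_\ep=\ep\chi D\widetilde q_\ep+o(1)\qquad\text{in }L^2(\omega).
\]
Insert it in \eqref{key2}. Using \eqref{loc}, \eqref{LU}, \eqref{sign} and $\theta_\ep\rightharpoonup0$, we find
\[
\limsup\int_\omega\chi\,\Theta^{-1}(\widetilde q_\ep-q)\cdot(\widetilde q_\ep-q)\le C\|\zeta-1/h\|_{L^2(0,h)}.
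\]
Since $\zeta$ is arbitrary, $\widetilde q_\ep\to q$ in $L^2_{loc}(\omega)$. We conclude by \eqref{loc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}]
All matrices are evaluated at $s=0$. By Lemma \ref{Lmat} we can choose $b>0$ with $m_T<2b<m_L$. Put
\[
a=\frac12\Big(\frac{(A_L+E)B_L}{m_L-2b}-m_L\Big).
\]
This number is positive because $A_LB_L>m_L^2$, so \eqref{phys} holds. We have $X_L(0)=0$ and $X_T(0)>0$. By Lemma \ref{Lpar}, the flux of every solution of \eqref{eff} satisfies $q_1=0$.

Take $\Jb_\ep=\big(Sx_1\zeta(x_3/\ep),\,0,\,-\ep S\int_0^{x_3/\ep}\zeta\big)$. It has the properties required in Section \ref{S2}, and $j=(Sy_1,0)$. If \eqref{energy} and \eqref{conv} hold, then $\widetilde q_\ep$ converges weakly to the flux $q$ of the limit, and \eqref{flux} follows as above. With $\theta=y_1^2/2$ it gives $\int_\omega y_1q_1=S\int_\omega y_1^2>0$. So the limit cannot solve \eqref{eff}.
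\end{proof}

\section{Application to squeeze-film bearing}\label{S6}

The bearing of \cite[Section 6]{BPS} is described by a one-dimensional Reynolds equation across critical riblets. The corresponding coefficient of \eqref{eff} is $\Theta_1$. Our results have three consequences for this model.

First, the friction needs no numerical solution of a Stokes problem. By \eqref{EF},
$E=3\pi\lambda^2\sum|n||c_n|^2\ge3\pi\lambda^2$, with equality exactly for a sinusoidal profile of period $1$.

Second, riblets stabilize the problem. Since $F\ge2\pi\lambda^2$, any parameters in the range \eqref{phys} satisfy \eqref{new1} as soon as
\[
1+2\pi h\lambda^2>\frac{\gamma^2h^2}{R_c(1-N^2)} .
\]

Third, the enlarged range is relevant to the simulations of \cite{BPS}. One of the configurations used there has $h=1$, $N=0.7$, $R_c=0.2$, slip length $R_c/(2N^2\beta)=1$ and relative boundary viscosity $(1-\alpha N^2)/(1-N^2)=0.1$. This gives $\gamma^2\approx0.0054$, whereas $R_c(1-2N^2)=0.004$, so \eqref{old2} fails. Since $R_c(1-N^2)=0.102$, condition \eqref{new1} holds for every $\lambda$, and Theorems \ref{T3} and \ref{T4} apply.

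\appendix
\section*{Appendix}
\setcounter{section}{1}\setcounter{equation}{0}

Here we analyse the forms $\Ac_\xi$. Let $\xi=se$, with $s>0$ and $|e|=1$. Every $\xi$-profile can be written uniquely as
\begin{equation}\label{coord}
u=\phi'e+ve^\perp-is\phi\,e_3,\qquad w=w_Le^\perp-w_Te+i\varpi e_3 .
\end{equation}
Here $\phi\in H^2\cap H^1_0(0,h)$, $\varpi\in H^1_0(0,h)$, and $\phi',w_L,v,w_T\in H^1(0,h)$ vanish at $h$. We put $\tr V=(\phi',w_L,v,w_T)(0)$. In the frame $(e,e^\perp,e_3)$, the vorticity is $(-v',\phi''-s^2\phi,isv)$. So $\Sc$ splits into two forms with real coefficients, whose values on real functions are
\begin{align*}
\Sc_L&=\int_0^h(\phi''-s^2\phi-2N^2w_L)^2+R_c(w_L'^2+s_1^2w_L^2),\\
\Sc_T&=\int_0^h(v'-2N^2w_T)^2+(sv-2N^2\varpi)^2+R_c\big(w_T'^2+\varpi'^2+s_1^2(w_T^2+\varpi^2)\big).
\end{align*}
These forms are coercive and depend continuously on $s\ge0$. For $\zb\in\mathbb C^4$, let $\Ec\zb$ be the minimizer of $\Sc_L+\Sc_T$ with trace $\zb$.

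\begin{lm}\label{Lmat}
The minimal values of $\Sc_L$ and $\Sc_T$ are the quadratic forms of the traces with matrices $M_L$ and $M_T$. These matrices are continuous in $s\ge0$ and positive definite, and $M_J\ge csI$ for some $c>0$. Moreover,
\[
0<m_J(s)<2N^2,\qquad \lim_{s\to\infty}m_L(s)=2N^2,\qquad m_T(0)<m_L(0).
\]
\end{lm}

\begin{proof}
By symmetry about $x_3=h/2$, a minimizer is the half-sum of two solutions of the Euler--Lagrange equations which have the same data at $0$ and opposite parities. It suffices to show that, for each parity, the map from the data to the conormal derivatives at $0$ is given by \eqref{Mpm}. We use $f_\kappa''=\kappa^2f_\kappa$, $f_\kappa(0)=1$ and $f_\kappa'(0)=-\Lambda_\kappa$.

\emph{Longitudinal waves.} With $H=\phi''-s^2\phi-2N^2w_L$, the equations are $H''=s^2H$ and $R_c(s_1^2w_L-w_L'')=2N^2H$. The conormal derivatives are $(-H(0),-R_cw_L'(0))$. For a fixed parity,
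\[
H=H(0)f_s,\qquad w_L=w_L(0)f_{s_1}+\frac{H(0)}{2(1-N^2)}(f_s-f_{s_1}).
\]
Green's formula on $(0,h/2)$ gives $\Lambda_{s_1}-\Lambda_s=k^2I_1$ and
\[
-\phi'(0)=\int_0^{h/2}(H+2N^2w_L)f_s=I_2H(0)+2N^2I_1w_L(0).
\]
Furthermore, $-R_cw_L'(0)=R_c\Lambda_{s_1}w_L(0)-2N^2I_1H(0)$. This yields $M_L^\pm$. By the maximum principle, $0<f_{s_1}<f_s$ on $(0,h/2)$. So $I_2>I_1>0$, and $0<m_L^\pm<2N^2$. As $s\to\infty$, both $I_1$ and $I_2$ are equivalent to $1/(2s)$, and therefore $m_L\to2N^2$.

\emph{Transverse waves.} The equations are
\[
s^2v-v''+2N^2(w_T'-s\varpi)=0,\qquad R_c(s_2^2w_T-w_T'')=2N^2v',\qquad R_c(s_2^2\varpi-\varpi'')=2N^2sv .
\]
The conormal derivatives are $(2N^2w_T(0)-v'(0),-R_cw_T'(0))$. For arbitrary constants $\mathsf p,\mathsf q$, a solution of fixed parity with $\varpi(0)=0$ is
\begin{gather*}
v=2\mathsf pf_s+2N^2\mathsf qf_{s_1},\qquad
w_T=\mathsf pf_s'+\mathsf qf_{s_1}'-(\mathsf p+\mathsf q)\frac{s^2}{s_2^2}f_{s_2}',\\
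\varpi=s\big(\mathsf pf_s+\mathsf qf_{s_1}-(\mathsf p+\mathsf q)f_{s_2}\big).
\end{gather*}
It satisfies
\[
v(0)=2\mathsf p+2N^2\mathsf q,\quad w_T(0)=-\mathsf pQ_0-\mathsf qQ_1,\quad
v'(0)=-2\mathsf p\Lambda_s-2N^2\mathsf q\Lambda_{s_1},\quad w_T'(0)=k^2\mathsf q .
\]
Eliminating $\mathsf p$ and $\mathsf q$ gives $M_T^\pm$. As functions of $\kappa$, $\Lambda_\kappa$ is increasing and $\Lambda_\kappa/\kappa^2$ is decreasing. Thus $Q_1>Q_0\ge0$, and $Q_0=0$ only for $s=0$ and the sign $+$. Hence $0\le m_T^\pm<2N^2$ and $m_T>0$.

At $s=0$ the formulas give $m_T^+=0$ and
\[
m_T^-=m_L^+=\frac{4N^2(1-N^2)}{kh\coth(kh/2)-2N^2}.
\]
So $m_L(0)-m_T(0)=m_L^-(0)/2>0$. Continuity and positivity of $M_J$ follow from those of the forms. The bound $M_J\ge csI$ follows from \eqref{Spos}, which also holds for profiles, and from $\int_0^h(|f'|^2+s^2|f|^2)\ge s|f(0)|^2$ when $f(h)=0$.
\end{proof}

For $F<\infty$, $s\ge0$ and $e=(\cos\vartheta,\sin\vartheta)$, define
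\[
K=\begin{pmatrix}K_L&0\\0&K_T\end{pmatrix}+E\,\mathbf f\otimes\mathbf f+R_cF\,\mathbf g\otimes\mathbf g,\qquad
K_J=\begin{pmatrix}A_J&m_J+2a\\m_J-2b&B_J\end{pmatrix},
\]
where $\mathbf f=(\cos\vartheta,0,-\sin\vartheta,0)$ and $\mathbf g=(0,\sin\vartheta,0,\cos\vartheta)$.

\begin{lm}\label{Ldet}
Let $a,b\in\RR$. If $F<\infty$, then $\det K=\mathfrak D(s,\cos^2\vartheta)$, and $\Ac_\xi(\Ec\zb,V)=K\zb\cdot\overline{\tr V}$ for $\xi\ne0$ and all $\xi$-profiles $V$. If {\rm(B)} holds, $\Ac_\xi$ is invertible for every $\xi\ne0$. If {\rm(B)} holds and $F<\infty$, then $X_L,X_T,Y_L,Y_T$ and $\mathfrak D$ are everywhere positive.
\end{lm}

\begin{proof}
At $x_3=0$, \eqref{coord} gives $u_1=\mathbf f\cdot\tr V$, $w_1=-\mathbf g\cdot\tr V$ and $u'^\perp\cdot w'=\phi'w_L+vw_T$. With Lemma \ref{Lmat}, this gives the formula for $\Ac_\xi$.

The determinant of $K$ is affine in each of $E$ and $R_cF$. Put $t=\cos^2\vartheta$ and $d_J=\det K_J$. The constant term is $d_Ld_T$. The coefficients of $E$ and $R_cF$ are
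\[
tB_Ld_T+(1-t)B_Td_L\qquad\text{and}\qquad tA_Td_L+(1-t)A_Ld_T .
\]
The coefficient of their product is the determinant of the compression of $K$ to $\{\mathbf f,\mathbf g\}^\perp$, namely
\[
\big((1-t)A_L+tA_T\big)\big(tB_L+(1-t)B_T\big)-t(1-t)(m_L-m_T)^2 .
\]
Expanding \eqref{disp} with $X_J=d_J+EB_J$ and $Y_J=d_J+R_cFA_J$ gives the same four coefficients.

Assume (B). If $F=\infty$, $\Ac_\xi$ is coercive. Otherwise it is a finite rank perturbation of a coercive form. An element of its kernel is $\Sc$-orthogonal to the profiles of zero trace, so it equals $\Ec\zb$ with $K\zb=0$. Hence $\Ac_\xi$ is invertible. Finally, $\mathfrak D(s,1)=X_LY_T$ and $\mathfrak D(s,0)=X_TY_L$ do not vanish. The four factors are positive for large $s$ by Lemma \ref{Lmat}. By continuity they are positive everywhere, and so is $\mathfrak D$.
\end{proof}

\begin{lm}\label{Lthr}
Let $F<\infty$ and $b=N^2\beta\ge0$. The set of $a\ge0$ for which {\rm(B)} holds is an interval $[0,a_*)$ with $0<a_*\le\infty$. Moreover, $a_*=\infty$ if and only if $\beta\ge1$. In particular $\alpha_*=1/(N^2+a_*)$.
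\end{lm}

\begin{proof}
The last term of \eqref{disp} does not depend on $a$ or $b$. For $a=b=0$, the matrix $K$ is positive definite, so $\mathfrak D$ and the four factors are positive. For $a=0$, the factors increase with $b$, because $m_J>0$. Hence (B) holds at $a=0$ for every $b\ge0$.

The functions $X_J,Y_J$ are affine in $a$, with slope $2(2b-m_J)$. Suppose that (B) holds at $a_1>0$. Then they are positive on $[0,a_1]$. Fix $(s,t)$. If the two slopes have a nonnegative product, $\mathfrak D$ is monotone on $[0,a_1]$. If their product is negative, $\mathfrak D$ is concave in $a$. In both cases $\mathfrak D>0$ on $[0,a_1]$, since it is positive at the two ends. So the set is an interval containing $0$. It is open in $[0,\infty)$ by compactness, because $M_J\ge csI$ makes $K$ invertible for large $s$, locally uniformly in $a$.

If $\beta\ge1$, both slopes are positive by Lemma \ref{Lmat}. Then $\mathfrak D$ increases with $a$, and $a_*=\infty$. If $\beta<1$, there is $s$ with $m_L(s)>2b$. Then $X_L(s)<0$ for large $a$, and (B) fails by Lemma \ref{Ldet}.
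\end{proof}

\begin{lm}\label{Lpar}
Let $a,b\in\RR$. Under {\rm(B)}, problem \eqref{par} has a unique solution for every $G$, its flux is $-\Theta G$, and $\Theta_1,\Theta_2>0$. If $F<\infty$, the identity $q_1=-\Theta_1G_1$ holds for every solution of \eqref{par} under the sole assumption $X_T(0)\ne0$.
\end{lm}

\begin{proof}
Problem \eqref{par} splits into independent problems for $(v,w_T)=(u_1,w_2)$ and $(v,w_T)=(u_2,-w_1)$. The interior form of each is $\Sc_T$ with $s=0$ and $\varpi=0$. Let $\mathcal Q(v,w_T)=\int_0^hv$ be the flux. Let $V_D\in H^1_0(0,h)^2$ satisfy $\Sc_T(V_D,\cdot)=\mathcal Q$ on $H^1_0(0,h)^2$. With $z=x_3-h/2$, its components are given by
\[
v'=2N^2w_T-z,\qquad w_T=\frac1{2(1-N^2)}\Big(\frac h2\,\frac{\sinh kz}{\sinh(kh/2)}-z\Big).
\]
Hence $\mathcal Q(V_D)=-\int zv'=\Theta_D$. This number equals $\Sc_T(V_D,V_D)$, so it is positive.

For $\zb\in\RR^2$, let $\Ec_T\zb$ be the minimizer of $\Sc_T$ with trace $\zb$, and write its flux as $\mathbf l\cdot\zb$. At $s=0$, $\Sc_L$ is the restriction of $\Sc_T$ to pairs of zero flux. The constrained minimizer is $\Ec_T\zb-(\mathbf l\cdot\zb)V_D/\Theta_D$, and therefore
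\[
M_L(0)=M_T(0)+\mathbf l\otimes\mathbf l/\Theta_D .
\]
The solutions of the first problem are the pairs $\Ec_T\zb-G_1V_D$ with $K_1\zb=-G_1\mathbf l$, where $K_1=K_T(0)+\operatorname{diag}(E,0)$. If $\det K_1=X_T(0)\ne0$, there is exactly one, and
\[
q_1=-G_1(\Theta_D+\mathbf l\cdot K_1^{-1}\mathbf l)
=-G_1\Theta_D\frac{\det(K_1+\mathbf l\otimes\mathbf l/\Theta_D)}{\det K_1}=-G_1\Theta_D\frac{X_L(0)}{X_T(0)} .
\]
The second problem is treated in the same way, with $\operatorname{diag}(0,R_cF)$ in place of $\operatorname{diag}(E,0)$. If $F=\infty$, only the second component of $\zb$ is free in the first problem, and only the first component in the second problem. The same computation then gives the quotients $B_L(0)/B_T(0)$ and $A_L(0)/A_T(0)$. Positivity follows from Lemmas \ref{Lmat} and \ref{Ldet}.
\end{proof}

\end{document}
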